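\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\G{{\cal G}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{A short proof that higher order Poincar\'e-Pontryagin functions
satisfy a Fuchsian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\noindent MSC numbers: 34C07, 34C08

\begin{abstract}
We give a short proof of Gavrilov's theorem that the first non-vanishing
Poincar\'e-Pontryagin function of a polynomial foliation
$$df-\varepsilon\,(Pdx+Qdy)=0$$
solves a Fuchsian equation. The theory of iterated integrals is not used.
The growth of the function is read from the variational equations, along a
loop carried by the flow of an explicit Lipschitz vector field.
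\end{abstract}

\section{Statement of the result}

Take three polynomials $f,P,Q$ in $x,y$, with $f$ non-constant, and deform
the foliation by the level curves $S_t=f^{-1}(t)$ into
\begin{equation}\label{eq}
df-\varepsilon\,(Pdx+Qdy)=0 .
\end{equation}
For real polynomials, counting the limit cycles born from the ovals of $f$
is the weakened form of Hilbert's 16th problem. We allow complex
coefficients throughout, and replace the ovals by any continuous family of
closed loops $\gamma(t)\subset S_t$ lying in regular fibers. On a
transversal disc with coordinate $t=f$, the holonomy of (\ref{eq}) along
$\gamma(t)$, unless it is the identity, has an expansion
\begin{equation}\label{return}
{\cal P}(t,\varepsilon)=t+\varepsilon^kM_k(t)+O(\varepsilon^{k+1}),
\qquad M_k\not\equiv0 .
\end{equation}
For real ovals this is the first return map. The zeros of the
Poincar\'e-Pontryagin function $M_k$ control the bifurcating limit cycles.

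Outside a finite set $\Delta\subset\C$ of atypical values, which contains
the critical values, $f$ is a locally trivial fibration \cite{verdier}.
Fix $t_0\notin\Delta$ in the domain of $M_k$, and let $r$ be the rank of
$H_1(S_{t_0},\Z)$. A linear equation is {\em of Fuchs type} if its
coefficients are rational and all its singular points on $\C\P^1$ are
regular. Our aim is a simple proof of the following theorem of Gavrilov
\cite{gav}.

\begin{theorem}\label{main}
The function $M_k$ is a solution of a linear differential equation of Fuchs
type, of order $n\le r^k$. Its determinations at $t_0$ generate a free
Abelian group $\cal M$ of rank $\nu\le r^k$, so that its monodromy group
lies in $GL(\nu,\Z)$.
\end{theorem}

No genericity is assumed: $f$ may have non-isolated critical points and
disconnected fibers. The assertion on the monodromy group is discussed in
the Appendix.

As observed by Gavrilov and Iliev \cite{gi}, two things must be shown:
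$\cal M$ has finite rank, and $M_k$ has moderate growth. In \cite{gav} both
are deduced from a representation of $M_k$ by iterated integrals. That
representation is obtained by running Fran\c coise's recursion \cite{fra}
with multivalued forms and differentiating iterated integrals with respect
to $t$. Their growth is then estimated along polygons joining the branch
points of $S_t$, after bounding the number of sides. Later work, such as the
Gauss-Manin connection of Benditkis and Novikov \cite{bn} and the length
bounds of \cite{mnop}, builds on this representation. Bobie\'nski \cite{bob}
proved the finiteness of the rank without it, for $f$ with isolated critical
points, but kept the moderate growth as a hypothesis.

What is new here is a direct proof of the moderate growth, in two steps.
First, $M_k$ is bounded by a power of the size of the loop (section
\ref{var}). Second, as $t$ approaches an atypical value, the velocities of
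the branch points with respect to logarithmic time form a uniformly
Lipschitz vector field on a finite set. We extend this field to the plane
and let its flow carry the loop. Gronwall's inequality then controls both
the length of the loop and its distance to the branch points, whatever the
way in which these points collide (section \ref{sgrowth}).

The other ingredients are known. Lemma \ref{group} and its use for analytic
continuation come from \cite{gi}. Section \ref{smon} is Bobie\'nski's
argument, with a count of generators giving Gavrilov's bound $r^k$. The
projection to the $x$-plane and the Puiseux expansions of the branch points
appear in \cite{gav}. The extension formula in Lemma \ref{flow} is
McShane's \cite{mcs}, and integrating Lipschitz vector fields is the usual
tool of Lipschitz equisingularity \cite{mos}. The variational equations and
the concluding Wronskian argument are classical.

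\section{The holonomy and the size of $M_k(t)$}\label{var}

Let $\G$ be the group of holomorphic germs $h(t,\varepsilon)$ at $(t_0,0)$
with $h(t,0)=t$, the law being composition in $t$ for fixed $\varepsilon$.
A loop $l\subset S_{t_0}$ and a transversal disc at its base point determine
a holonomy germ ${\cal P}_l\in\G$. We use the standard properties of holonomy
\cite[\S2]{iy}, with $\varepsilon$ as a parameter.
\begin{itemize}
\item[(a)] ${\cal P}_l$ depends only on the based homotopy class of $l$, and
the product of loops corresponds to the composition of germs.
\item[(b)] A change of the disc, or a free homotopy of $l$, replaces
${\cal P}_l$ by a conjugate in $\G$.
\item[(c)] If a loop in a nearby fiber $S_{t_1}$ is close to $l$, its
holonomy is, up to conjugacy, the germ of the same function ${\cal P}_l$ at
$(t_1,0)$.
\end{itemize}
Let $\G_j\subset\G$ consist of the germs $g=t+O(\varepsilon^j)$, and let
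$\mu_j(g)$ be the coefficient of $\varepsilon^j$ in such a germ.

\begin{lemma}\label{group}
$\G_j$ is a normal subgroup of $\G$. The map $\mu_j$ is additive on $\G_j$,
has kernel $\G_{j+1}$, and is invariant under conjugation by $\G$. In
particular the commutator group $(\G_j,\G)$ lies in $\G_{j+1}$.
\end{lemma}
{\bf Proof.} Let $g\in\G_j$ and $h\in\G$. Since $h=t+O(\varepsilon)$ and
$\partial h/\partial t=1+O(\varepsilon)$, Taylor's formula gives
$$
g\circ h\equiv h+\varepsilon^j\mu_j(g)\equiv h\circ g
\pmod{\varepsilon^{j+1}} .
$$
Taking $h=g^{-1}$ and $h\in\G_j$ shows that $\G_j$ is a group on which
$\mu_j$ is additive. Composing with $h^{-1}$ gives
$h^{-1}\circ g\circ h\equiv g \pmod{\varepsilon^{j+1}}$. $\Box$

\medskip
When ${\cal P}_l\in\G_k$ we write $M_k(l,\cdot)=\mu_k({\cal P}_l)$. By (b)
and the Lemma, this condition and this germ depend only on the free homotopy
class of $l$. By (c) and the identity theorem, {\em if $l$ moves continuously
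through regular fibers, then the condition persists and $M_k(l,\cdot)$
undergoes analytic continuation}. A loop can be moved above any path in
$\C\setminus\Delta$. Hence $M_k$ extends along every such path, and each of
its determinations is $M_k(l,\cdot)$ for some loop $l$.

After a linear change of coordinates we may assume that $f$ is monic in $y$,
of degree $d\ge1$. Denote by $y_1,\dots,y_d$ the roots of $f(x,y)=t$ and put
$$
D(x,t)=\prod_{i=1}^d f_y(x,y_i) .
$$
This is a polynomial, the discriminant up to sign. It is not zero, because
for fixed $x$ only finitely many $t$ give a multiple root. Above the set
$\{D\ne0\}$ the map $(x,y)\mapsto(x,f(x,y))$ is an unramified covering. The
estimate we need is the following.

\begin{proposition}\label{size}
There is a number $N$, depending only on $f,P,Q,k$, with the following
property. Let $t\notin\Delta$, $K\ge2$, and let $l\subset S_t$ be a loop with
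${\cal P}_l\in\G_k$. Suppose that the projection of $l$ to the $x$-plane has
length at most $K$, and that along $l$
$$
|x|\le K,\qquad |t|\le K,\qquad |D(x,t)|\ge 1/K .
$$
Then $|M_k(l,t)|\le K^N$.
\end{proposition}
{\bf Proof.} Call a quantity {\em tame} if along $l$ it is bounded by a power
of $K$ whose exponent does not depend on $l,t,K$. As $K\ge2$, constants are
tame, and so are sums and products of tame quantities. The $y_i$ are tame,
being roots of a monic polynomial with tame coefficients. So are the
$f_y(x,y_i)$, and their inverses $D^{-1}\prod_{j\ne i}f_y(x,y_j)$. Thus every
fixed element of the ring $R=\C[x,y,1/f_y]$ is tame.

Near each point of $l$ use the coordinates $x$ and $T=f$. Substituting
$dy=(dT-f_xdx)/f_y$ into (\ref{eq}) gives
\begin{equation}\label{ode}
\frac{dT}{dx}=\varepsilon\,\frac{Pf_y-Qf_x}{f_y-\varepsilon Q}
=\sum_{q\ge1}\varepsilon^qA_q,\qquad A_q\in R .
\end{equation}
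Let $x_0$ be the abscissa of the base point of $l$, and take the transversal
disc in the line $x=x_0$. The holonomy is then obtained by continuing along
$l$ the solution
$$
T=t+\varepsilon u_1(x)+\varepsilon^2u_2(x)+\dots,\qquad u_j(x_0)=0,
$$
of (\ref{ode}), and $M_k(l,t)$ is the final value of $u_k$.

The derivation $\partial_T=f_y^{-1}\partial_y$ preserves $R$. Expand each
$A_q$ in powers of $T-t$ and compare the coefficients of $\varepsilon^j$ in
(\ref{ode}). The right-hand side is divisible by $\varepsilon$, so we get the
triangular system
\begin{equation}\label{tri}
du_j=\Phi_j(u_1,\dots,u_{j-1})\,dx .
\end{equation}
Here $\Phi_j$ is a polynomial with coefficients in $R$, which is independent
of $l$ and $t$ and is evaluated along $l$. If $u_1,\dots,u_{j-1}$ are tame,
then $u_j$ is the integral of a tame function over a path of length at most
$K$, and so it is tame. By induction $u_k$ is tame. $\Box$

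\medskip\noindent
{\bf Example.} We have $\Phi_1=A_1=P-Qf_x/f_y$ and
$\Phi_2=A_2+u_1\,\partial_TA_1$. The first equation of (\ref{tri}) is thus
Pontryagin's formula $M_1=\int_l Pdx+Qdy$.

\section{Proof of Theorem \ref{main}}

We bound the rank of $\cal M$, then prove the moderate growth, and finally
write down the equation.

\subsection{The rank of $\cal M$}\label{smon}

Let $S$ be a connected component of $S_{t_0}$. It is a smooth affine curve,
so $\pi_1(S)$ is free on $r_S$ generators, and $\sum_S r_S=r$. By (a), the
holonomies of the based loops on $S$ form a subgroup $F$ of $\G/\G_{k+1}$
with $r_S$ generators $h_i$. Put $F_1=F$ and $F_{j+1}=(F_j,F)$. Lemma
\ref{group} gives $F_j\subset\G_j/\G_{k+1}$ for $j\le k+1$, so that $F_{k+1}$
is trivial.

As in any group \cite[\S10.2]{hall}, the Abelian quotient $F_j/F_{j+1}$ is
generated by the commutators $(\dots((h_{i_1},h_{i_2}),h_{i_3}),\dots,h_{i_j})$.
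For $j\ge2$ those with $i_1=i_2$ are trivial, which leaves
$r_S^j-r_S^{j-1}$ generators. A subgroup of an Abelian group needs no more
generators than the group itself. Therefore any subgroup $L\subset F$,
filtered by the groups $L\cap F_j$, can be generated by
$$
r_S+\sum_{j=2}^k\,(r_S^j-r_S^{j-1})=r_S^k
$$
elements.

Take $L=F\cap(\G_k/\G_{k+1})$. Its image under $\mu_k$ contains all the germs
$M_k(l,\cdot)$ with $l\subset S$. Summing over the components, we see that
$\cal M$ lies in an additive group of germs with at most
$\sum_S r_S^k\le r^k$ generators. Having no torsion, $\cal M$ is free of rank
$\nu\le r^k$. Analytic continuation permutes the determinations, so it acts on
$\cal M$ by elements of $GL(\nu,\Z)$.

\subsection{The growth of $M_k$}\label{sgrowth}

Fix $a\in\Delta\cup\{\infty\}$, and put $z=t-a$, or $z=1/t$ if $a=\infty$.

\begin{proposition}\label{growth}
Every determination of $M_k$ has moderate growth at $a$: it is bounded by a
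power of $1/|z|$ as $z\to0$ in any sector of finite opening.
\end{proposition}

The loops to which we apply Proposition \ref{size} are supplied by the next
lemma.

\begin{lemma}\label{flow}
Let $b_1,\dots,b_m:[0,s_1]\to\C$ be $C^1$ functions such that
$|\dot b_i-\dot b_j|\le C\,|b_i-b_j|$ for all $i,j$. There is a continuous
family of maps $\phi_s:\C\to\C$ with $\phi_0=id$, $\phi_s(b_i(0))=b_i(s)$, and
\begin{equation}\label{bilip}
e^{-2Cs}|x-\tilde x|\le|\phi_s(x)-\phi_s(\tilde x)|\le e^{2Cs}|x-\tilde x|
\qquad (x,\tilde x\in\C).
\end{equation}
\end{lemma}
{\bf Proof.} Define $v=v_1+\sqrt{-1}\,v_2$ by
\begin{align*}
v_1(s,x)&=\min_i\big(\Re\dot b_i(s)+C|x-b_i(s)|\big),\\
v_2(s,x)&=\min_i\big(\Im\dot b_i(s)+C|x-b_i(s)|\big).
\end{align*}
The field $v$ is continuous, and $2C$-Lipschitz in $x$. By the hypothesis,
at $x=b_j(s)$ both minima are attained for $i=j$, so that
$v(s,b_j(s))=\dot b_j(s)$. Hence the flow $\phi_s$ of $\dot x=v(s,x)$ exists
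on $[0,s_1]$ and has the $b_j$ among its trajectories. The difference $\delta$
of two trajectories satisfies $|\dot\delta|\le2C|\delta|$. Gronwall's
inequality, applied in both directions of time, gives (\ref{bilip}). $\Box$

\medskip\noindent
{\bf Proof of Proposition \ref{growth}.} By Puiseux's theorem, for small
$z\ne0$,
\begin{equation}\label{factor}
D(x,t)=c(t)\prod_{i=1}^m(x-b_i)^{n_i},
\end{equation}
where $c$ is a non-zero polynomial and the $b_i$ are distinct convergent
Puiseux series in $z$, possibly with finitely many negative powers. Allowing
$n_1=0$, we may assume that $b_1=0$.

Put $z=\rho e^{-w}$, with $\Re w\ge0$ and $\rho>0$ small. Then $t$ and the
$b_i$ are holomorphic functions of $w$. If $\beta$ is a non-zero Puiseux series
with leading exponent $\alpha$, then $\beta^{-1}d\beta/dw\to-\alpha$ as
$z\to0$, uniformly in $\Im w$. Apply this to $\beta=b_i-b_j$. For $\rho$
small enough, on the whole half-plane $\Re w\ge0$ we have $t\notin\Delta$,
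$c(t)\neq0$, and
\begin{equation}\label{log}
\Big|\frac{db_i}{dw}-\frac{db_j}{dw}\Big|\le C\,|b_i-b_j|
\end{equation}
with a constant $C$.

A determination of $M_k$ is a holomorphic function of $w$, equal to
$M_k(l,\cdot)$ near $w=0$ for some loop $l\subset S_{t(0)}$. After a free
homotopy, $l$ is smooth and misses the finitely many points of $S_{t(0)}$
above the $b_i(0)$. Let $\lambda$ be its projection to the $x$-plane.

Given $w$, run along the segment from $0$ to $w$ with unit speed, the time
being $s\in[0,|w|]$. By (\ref{log}), Lemma \ref{flow} applies to the $b_i$
along this segment, with a constant $C$ independent of $w$. By (\ref{bilip})
the loop $\phi_s\circ\lambda$ misses the points $b_i$ at every time $s$, so
$D$ does not vanish on it. We can therefore lift this homotopy through the
covering $(x,y)\mapsto(x,f)$. This gives a continuous family of closed loops
in the fibers, which starts at $l$ and ends at a loop $l_w\subset S_{t(w)}$.
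The value of our determination at $w$ is $M_k(l_w,t(w))$.

By (\ref{bilip}) again, there is a constant $K_0$, depending only on $l$,
such that the projection of $l_w$ has length at most $K_0e^{2C|w|}$ and
satisfies
$$
K_0^{-1}e^{-2C|w|}\le|x-b_i(w)|\le K_0e^{2C|w|},\qquad i=1,\dots,m .
$$
The upper bound for $i=1$ controls $|x|$. Both $|t|$ and $1/|c(t)|$ are
bounded by a constant times a power of $\rho/|z|\le e^{|w|}$. So the lower
bounds control $1/|D|$, by (\ref{factor}). Thus $l_w$ satisfies the hypotheses
of Proposition \ref{size} with $K=K_1e^{C_1|w|}$, where $K_1,C_1$ do not
depend on $w$, and
$$
|M_k(l_w,t(w))|\le K_1^N e^{NC_1|w|} .
$$
In a sector $|\Im w|\le\theta$ we have $e^{|w|}\le e^\theta\rho/|z|$, which
proves the claim. $\Box$

\subsection{The differential equation}

Let $V$ be the complex span of $\cal M$, and choose a basis
$\psi_1,\dots,\psi_n$ of $V$ among the determinations of $M_k$. Then
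$n\le\nu\le r^k$, and $V$ is the space of solutions of the Wronskian equation
\begin{equation}\label{wr}
W(\psi_1,\dots,\psi_n,u)=W_nu^{(n)}+\dots+W_1u'+W_0u=0,\qquad W_n\not\equiv0 .
\end{equation}
Continuation along a closed path multiplies all the $W_j$ by the same
constant, namely the determinant of the monodromy on $V$. So the ratios
$W_j/W_n$ are single-valued and meromorphic on $\C\setminus\Delta$.

At $a\in\Delta\cup\{\infty\}$ the $\psi_i$ have moderate growth by Proposition
\ref{growth}. So do their derivatives, by Cauchy's inequalities, and hence so
do the $W_j$. For a suitable $\kappa\in\C$ all the functions $z^\kappa W_j$
are single-valued near $a$, and are therefore meromorphic at $a$. It follows
that the ratios $W_j/W_n$ are rational.

Finally, the solutions of (\ref{wr}) are holomorphic outside
$\Delta\cup\{\infty\}$ and of moderate growth on this set. By the theorem of
Fuchs \cite[\S19]{iy}, a singular point at which all solutions have moderate
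growth is of Fuchs type. Theorem \ref{main} is proved. $\Box$

\appendix
\section{Can $GL(\nu,\Z)$ be replaced by $SL(n,\Z)$?}

In the introduction of \cite{gav} the monodromy group is said to lie in
$SL(n,\Z)$, with $n$ the order of the equation. What the argument of that
paper establishes is that $\cal M$ is finitely generated, as in Theorem
\ref{main}. Two examples show that for the equation (\ref{wr}) of minimal
order the formulation with $GL(\nu,\Z)$ is the right one. In both we take
$Pdx+Qdy=x\,dy$ and the real ovals $\{f=t\}$, $t>0$, so that $k=1$ and $M_1$
is the enclosed area.

\medskip\noindent
{\bf Example 1.} For $f=x^4+y^4$ the area is proportional to $t^{1/2}$. Here
$n=\nu=1$, and the monodromy around $0$ has determinant $-1$.

\medskip\noindent
{\bf Example 2.} For $f=x^2+y^4$ the area is proportional to $t^{3/4}$. Here
$n=1$, while ${\cal M}=\Z[\sqrt{-1}]\,M_1$ has rank $\nu=2$. The monodromy is
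integral on $\cal M$, but on the line $V$ it is multiplication by
$-\sqrt{-1}$.

\end{document}
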